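\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\newcommand{\BX}{\mathbb X}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\lb}{\lambda}
\newcommand{\Lb}{\Lambda}
\newcommand{\pl}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\pf}[1]{\medskip\noindent\underline{\sl #1}: }

\title{Toda-Darboux maps at every eigenvalue\\ and the convergence of vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Consider a bi-infinite complex band matrix
\begin{equation}
L=\Lb^p+\sum_{-q\le i<p}\ell_i\Lb^i,\qquad p,q\ge1,
\end{equation}
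where $(\Lb f)_n=f_{n+1}$, the $\ell_i$ are diagonal, and $\ell_{-q}$ has no zero on its diagonal. No reality, boundedness or periodicity is assumed. Write $L=L_1^p=L_2^q$, where $L_1$ is $\Lb$ plus lower powers of $\Lb$, and $L_2$ is a diagonal multiple of $\Lb^{-1}$ plus higher powers. These roots are in general not unique. The Toda flows of $L$ are\footnote{The subscript $+$ on a matrix denotes the upper triangular part with the diagonal, and $-$ the rest. We put $\xi(x,z)=\sum x_kz^k$ and $[w]=(w,w^2/2,w^3/3,\dots)$. The times $x_{kp}$ and $y_{kq}$ give opposite flows of $L$. They are merged in \cite{AvM1}, but we keep them separate.}
\begin{equation}
\frac{\pl L}{\pl x_k}=[(L_1^k)_+,L],\qquad \frac{\pl L}{\pl y_k}=[(L_2^k)_-,L],\qquad k\ge1 .
\end{equation}
We set $t=(x,y)$, and give $x_k$ the {\em weight} $k/p$ and $y_k$ the weight $k/q$. The letter $L$ alone denotes the initial matrix. The {\em vertex operators}
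\begin{equation}
\begin{aligned}
(\BX_1(z)\tau)_n&=z^ne^{\xi(x,z)}\,\tau_n(x-[z^{-1}],y),\\
(\BX_2(z)\tau)_n&=z^{-n}e^{\xi(y,z)}\,\tau_{n+1}(x,y-[z^{-1}])
\end{aligned}
\end{equation}
act on vectors of formal power series $\tau_n(t)$. We call $\tau$ a {\em $\tau$-vector for $L$} if all $\tau_n(0)\neq0$ and the wave vectors $\Psi^{(j)}=\BX_j(z)\tau/\tau$ satisfy, for a solution of (0.2) with $L(0)=L$,
\begin{equation}\label{lin}
L_j\Psi^{(j)}=z\Psi^{(j)},\qquad
\frac{\pl\Psi^{(j)}}{\pl x_k}=(L_1^k)_+\Psi^{(j)},\qquad
\frac{\pl\Psi^{(j)}}{\pl y_k}=(L_2^k)_-\Psi^{(j)} .
\end{equation}

Let $z_1,\dots,z_p$ and $\zeta_1,\dots,\zeta_q$ be the $p$th and $q$th roots of $\lb$. The main theorem of Adler and van Moerbeke \cite{AvM1} states, for $p=q$, that the vectors $\Psi^{(1)}(z_i)$, $\Psi^{(2)}(\zeta_j)$ span $\ker(L(t)-\lb)$. It also states that each combination $\Phi$ of them gives a {\em Toda-Darboux map}
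\begin{equation}\label{dar}
L(t)-\lb=MQ\ \longmapsto\ \tilde L(t)-\lb=QM,\qquad Q=\Lb-\frac{\Lb\Phi}{\Phi},
\end{equation}
which replaces $\tau$ by $\tau\Phi$. Here $\lb$ is a number, while the vectors (0.3) are formal series in $1/z$. So the statement presupposes that these series converge and have independent sums, and both can fail. For $\Lb+\Lb^{-1}$ the two solutions merge at $\lb=2$. For an unbounded real Jacobi matrix there is no $\lb$ at which both series converge (section 5).

We give a form of the theorem that holds for every $L$ and every $\lb\in\BC$. We find the exact radius of convergence of the $\tau$-functions in it, and we determine when the original form is valid. The answers depend only on the growth of the powers of $L$, through
\begin{equation}
\frac1{R_s(L)}=\sup_{n,m}\limsup_{k\to\infty}\left(\frac{|(L^k)_{nm}|}{\Gamma(1+k/s)}\right)^{s/k},\qquad
r(L)=\sup_{n,m}\limsup_{k\to\infty}|(L^k)_{nm}|^{1/k}.
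\end{equation}
For an integer $s$, $R_s(L)$ is the common radius of convergence of the entries of the series $\exp(uL^s)$. For a weight $s$ with $R_s(L)>0$, let
$$
\Omega_s=\bigl\{\bigl((x_k)_{k\le ps},(y_k)_{k\le qs}\bigr):\ |x_{ps}|+|y_{qs}|<R_s(L)\bigr\},
$$
where a term with a non-integer index is omitted. The times of weight less than $s$ are unrestricted. A series in $t$ {\em converges on $\Omega_s$} if, when it is expanded in the times of weight greater than $s$, every coefficient is holomorphic on $\Omega_s$.

Now treat $\lb$ as an indeterminate. Let $\mathcal C(\lb)$ be the Casorati matrix whose columns are the vectors $\Psi^{(1)}(z_i)$, $\Psi^{(2)}(\zeta_j)$ at $t=0$, restricted to the sites $0,\dots,p-1,-1,\dots,-q$. For $v\in\BC^{p+q}$ put
\begin{equation}\label{main}
\tilde\tau=\Bigl(\sum_{i=1}^pa_i(\lb)\BX_1(z_i)+\sum_{j=1}^qb_j(\lb)\BX_2(\zeta_j)\Bigr)\tau,
\qquad \binom ab=\mathcal C(\lb)^{-1}v .
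\end{equation}
The separate terms may diverge, but their divergences cancel.

\begin{theorem}
Let $L$ be any band matrix (0.1).

{\rm(i)} For every $\tau$-vector for $L$, the Taylor coefficients of $\tilde\tau_n$ in $t$ are polynomials in $\lb$. For every $\lb\in\BC$, the map $v\mapsto\Phi=\tilde\tau/\tau$ is an isomorphism onto the space of solutions of $L(t)\Phi=\lb\Phi$ and of the differential equations in \eqref{lin}. If $\Phi(0)$ has no zero entry, $\tilde\tau$ is a $\tau$-vector for the Darboux transform \eqref{dar}.

{\rm(ii)} $L$ has a $\tau$-vector such that, for every weight $s$ with $R_s(L)>0$, all $\tau_n$ converge on $\Omega_s$, and all $\tilde\tau_n$ converge on $\Omega_s\times\BC$ as functions of $(t,\lb)$. In particular, $L(t)$ and all its Toda-Darboux transforms are meromorphic on $\Omega_s$.
\end{theorem}

The radius $R_s(L)$ cannot be increased, for any $L$, any flow or any choice of roots.

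\begin{theorem}
Let $\tau$ be any $\tau$-vector for $L$, and let $u$ be one of the times, of weight $s$. Suppose that the $\tau_n$ and all their partial derivatives, restricted to the $u$-axis, converge for $|u|<\rho_0$. Then $\rho_0\le R_s(L)$.
\end{theorem}

Thus, along the flow $\pl L/\pl u=[(L^k)_+,L]$, the nonlinear problem has the same radius of convergence as $\exp(uL^k)$. The next theorem says when the terms of \eqref{main} make sense separately, as in \cite{AvM1}.

\begin{theorem}
For $0\le r<\infty$ the following are equivalent.

{\rm(a)} $r\ge r(L)$.

{\rm(b)} $L$ has a $\tau$-vector for which the $p+q$ vectors $\BX_1(z_i)\tau$, $\BX_2(\zeta_j)\tau$ at $t=0$ converge and are linearly independent whenever $|\lb|>r$.

In that case $\tau$ can be chosen entire in every finite set of times, with these $p+q$ series convergent for $|\lb|>r$ at every $t$ with finitely many nonzero entries.
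\end{theorem}

\begin{corollary}
Let $s$ be a weight, and let $L$ be conjugate by a diagonal matrix to $L'$. If $L'_{nm}=O(|n|^{1/s})$, then $R_s(L)>0$. If $L'_{nm}=o(|n|^{1/s})$, then the $\tau_n$ and $\tilde\tau_n$ of Theorem 0.1 (ii) are entire in $\lb$ and in all times of weight at most $s$. For every $p,q,s$, this last conclusion fails if $o$ is replaced by $O$.
\end{corollary}

The theory of \cite{AvM1} was developed for semi-infinite matrices in \cite{AvM2}. Bakalov and Yadavalli \cite{BY} extended it to $p\ne q$ and to logarithmic flows, for Darboux maps built from one wave function, which they assume to converge. Logarithmic flows are not considered here. The algebraic part (i) of Theorem 0.1 is close to these papers and to the spectral representation of KP eigenfunctions in \cite{ANP}. What is new is part (ii), together with Theorems 0.2 and 0.3.

For real Jacobi matrices, Kotani, Xu and Zhang \cite{KXZ} construct the real flows of weight at most $N$ when the half-line spectral measures integrate $e^{c|\lb|^N}$ for all $c$. This holds for entries of size $o(|n|^{1/N})$. Zhang \cite{Z} proves that the condition with $N=1$ is also necessary for a global real solution of the first flow, and that the $\tau$-functions are then entire in that time. These results use positivity, which also excludes real poles. Our theorems do not exclude poles. They apply to all complex band matrices, to all flows including the fractional ones, and to finite radii.

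The idea that a Gevrey class of divergent scattering data governs holomorphic solvability, and leads to entire $\tau$-functions, is Domrin's \cite{D1,D2}, for equations of KdV and NLS type. We also use the determinant of Segal and Wilson \cite{SW}, and a version of Dyn'kin's pseudoanalytic extension \cite{Dy}, which plays the role of the Ramis-Sibuya theorem \cite{LR}. For $p=q=1$, the projector of section 2 is the matrix resolvent studied by Yang \cite{Y}.

\bigskip
\noindent Table of contents:
\medskip

\noindent 1. Wave vectors and Toda-Darboux maps\\
2. The resolvent and the choice of roots\\
3. Fredholm determinants and convergence\\
4. The exact radius of convergence\\
5. Termwise convergence and growth of the entries

\section{Wave vectors and Toda-Darboux maps}

A {\em dressing} of $L$ is a pair of formal solutions of $L\psi^{(1)}=z^p\psi^{(1)}$ and $L\psi^{(2)}=z^q\psi^{(2)}$ of the form
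$$
\psi^{(1)}_n=z^n(1+O(z^{-1})),\qquad \psi^{(2)}_n=z^{-n}(h_n+O(z^{-1})),\qquad h_n\ne0 .
$$
Dressings exist. Indeed, comparing powers of $z$ gives for each coefficient a recurrence linking the sites $n$ and $n+p$, or $n$ and $n-q$, which can be solved in both directions.

We use the following result of Ueno and Takasaki \cite{UT,T}. Any two vectors of the displayed form are the initial wave vectors of a unique formal solution of the 2-Toda hierarchy \eqref{lin}, and its wave vectors equal $\BX_j(z)\tau/\tau$ for some $\tau$. The difference $L_1^p-L_2^q$ obeys linear homogeneous equations, so it stays zero if it is zero initially. Hence every dressing of $L$ comes from a $\tau$-vector for $L$.

Let $\HH$ be the space of pairs $(f_1,f_2)$ of elements of $\BC((z^{-1}))$. It is a vector space over $\BF=\BC((\lb^{-1}))$, with $\lb$ acting as $(z^p,z^q)$. Fix a site $n$, and put
$$
e_m=(z^m,0)\quad(m\ge n),\qquad e_m=(0,z^{-m})\quad(m<n).
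$$
Then $\HH=\HH_+\oplus\HH_-$, where $\HH_+$ is the span of the $e_m$ over $\BC$ and $\HH_-=\{f_1=O(z^{n-1}),\ f_2=O(z^{-n})\}$. We denote the components of $f\in\HH$ by $f_\pm$. The $\BF$-basis $e_n,\dots,e_{n+p-1},e_{n-1},\dots,e_{n-q}$ identifies $\HH$ with the space of rows $\BF^{p+q}$, and $f_+$ with the polynomial part of $f$. We call these the {\em coordinates at $n$}. Blocks of matrices refer to the partition $p+q$.

Write $\psi_m=(\psi^{(1)}_m,\psi^{(2)}_m)\in\HH$, and let $W$ be their span over $\BC$. Let $Y_n$ be the matrix with rows $\psi_n,\dots,\psi_{n+p-1},\psi_{n-1},\dots,\psi_{n-q}$ in the coordinates at $n$. It is a power series in $1/\lb$. Its value $Y_n(\infty)$ is block diagonal and lower triangular, with diagonal $1,\dots,1,h_{n-1},\dots,h_{n-q}$. Put $Y=Y_0$. Then
\begin{equation}\label{J}
\mathcal C=YJ,\qquad J=\operatorname{diag}\bigl((z_j^{\,i-1})_{1\le i,j\le p},\ (\zeta_j^{\,i})_{1\le i,j\le q}\bigr),
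\end{equation}
so $\mathcal C$ is invertible.

A solution of $L\varphi=\lb\varphi$ is determined by its values at any $p+q$ consecutive sites, and depends polynomially on $\lb$ when these values are fixed. So $\varphi_m=\theta_m(\lb)v$, where $\theta_m$ is a polynomial row and $v$ lists the values at $0,\dots,p-1,-1,\dots,-q$. In the coordinates at $0$ we have $\psi_m=\theta_mY$. Consequently
\begin{equation}\label{Yn}
Y_n=M_nYN_n,
\end{equation}
where $M_n^{\pm1}$ are polynomial in $\lb$, and the changes of coordinates $N_n^{\pm1}$ are block diagonal Laurent polynomials.

Formal series in $t$ are graded by $\deg x_k=\deg y_k=k$. Let $E=E(t)$ denote multiplication by $(e^{\xi(x,z)},e^{\xi(y,z)})$, written on the right. Put $\Psi_m=(\Psi^{(1)}_m,\Psi^{(2)}_m)$ and $\hat\Psi_m=\Psi_mE^{-1}$. The differential equations in \eqref{lin} have a fundamental matrix $U(t)$ with $U(0)=I$. Its Taylor coefficients are band matrices, and
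$$
\Psi(t)=U(t)\psi,\qquad L(t)U(t)=U(t)L .
$$
In particular, $\hat\Psi_m$ lies in $W_t:=W[[t]]E^{-1}$.

\begin{lemma}
For every $n$, the projection $W_t\to\HH_+[[t]]$ is bijective.
\end{lemma}

\pf{Proof} It suffices to check this at $t=0$. For $m\ge n$, $(\psi_m)_+$ is $e_m$ plus a combination of $e_n,\dots,e_{m-1}$. For $m<n$, it is $h_me_m$ plus a combination of $e_{m+1},\dots,e_{n-1}$. \qed

\pf{Proof of Theorem 0.1 (i)} By \eqref{J}, in the coordinates at $0$,
\begin{equation}\label{phi}
\tilde\tau_n/\tau_n=\Psi_n(t)Y^{-1}v=\sum_mU_{nm}(t)\,\theta_m(\lb)v .
\end{equation}
Each Taylor coefficient of this is a polynomial in $\lb$. For a number $\lb$, it says that $\Phi=U(t)\varphi$, where $\varphi=\theta(\lb)v$ is the general element of $\ker(L-\lb)$. This proves the first two claims.

The shift $x\mapsto x-[w^{-1}]$ multiplies $e^{\xi(x,z)}$ by $1-z/w$. Apply Lemma 1.1 at the site $n$ to $\Psi_n(x-[w^{-1}],y)E^{-1}$, and at the site $n+1$ to $\Psi_{n+1}(x,y-[w^{-1}])E^{-1}$. This gives
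$$
\Psi_n(x-[w^{-1}],y)=w^{-1}(\gamma_1\Psi_n-\Psi_{n+1}),\qquad
\Psi_{n+1}(x,y-[w^{-1}])=\Psi_{n+1}-\gamma_2\Psi_n,
$$
with scalars $\gamma_j$ independent of $z$. Setting $z=w$ in the $j$th component of the $j$th identity shows that $\gamma_j=\Psi^{(j)}_{n+1}(w)/\Psi^{(j)}_n(w)$. The linear map $W\to\BC$, $\psi_m\mapsto\varphi_m$, sends $\Psi_n(t)$ to $\Phi_n(t)$, so both identities hold for $\Phi$ with the same $\gamma_j$. If $\varphi$ has no zero entry, they can be written as
\begin{equation}\label{fay}
\frac{\BX_1(z)\tilde\tau}{\tilde\tau}=z^{-1}Q\Psi^{(1)},\qquad
\frac{\BX_2(z)\tilde\tau}{\tilde\tau}=-Q\Psi^{(2)} .
\end{equation}

By division with diagonal remainder, any band matrix that annihilates $\Phi$ is a band matrix times $Q$. So $L(t)-\lb=MQ$, and the vectors \eqref{fay} are eigenvectors of $\tilde L=QM+\lb$, with eigenvalues $z^p$ and $z^q$. They define roots $\tilde L_1,\tilde L_2$. If $\pl\Psi=D\Psi$ is one of the equations \eqref{lin}, then $\pl Q+QD$ annihilates $\Phi$, and so equals $\tilde DQ$ for a band matrix $\tilde D$. Both vectors \eqref{fay} then satisfy $\pl\tilde\Psi=\tilde D\tilde\Psi$. For $\pl=\pl/\pl x_k$, the form of the first vector gives $\tilde D_+=(\tilde L_1^k)_+$ and that of the second gives $\tilde D_-=0$. For $\pl=\pl/\pl y_k$ they give $\tilde D_+=0$ and $\tilde D_-=(\tilde L_2^k)_-$. \qed

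\section{The resolvent and the choice of roots}

In this section we relate $Y$ to the powers of $L$ and select the dressing for Theorem 0.1 (ii). Put
$$
P=\operatorname{diag}(I_p,0),\qquad \Pi=YPY^{-1},\qquad G_{nm}=\sum_{k\ge0}(L^k)_{nm}\lb^{-k-1}.
$$

\begin{proposition}
The entries of $\Pi$ and $1$ generate the same $\BC[\lb]$-submodule of $\BF$ as the $G_{nm}$ and $1$.
\end{proposition}

\pf{Proof} Let $n\to-\infty$. The first $p$ entries of $\psi_n=\theta_nY$ tend to $0$ in $\BF$. The last $q$ entries of the rows $\psi_{-jq-1},\dots,\psi_{-jq-q}$ form $\lb^j$ times an invertible power series in $1/\lb$. So, for a column $\alpha\in\BF^{p+q}$, the solution $\theta_n\alpha$ tends to $0$ as $n\to-\infty$ exactly when $\Pi\alpha=\alpha$. Likewise it tends to $0$ as $n\to+\infty$ exactly when $\Pi\alpha=0$.

We have $(\lb-L)G=I$, and $G_{nm}\to0$ as $n\to\pm\infty$. Hence $G_{nm}=\theta_n\alpha_m^-$ for $n<m+p$ and $G_{nm}=\theta_n\alpha_m^+$ for $n>m-q$, with $\Pi\alpha_m^-=\alpha_m^-$ and $\Pi\alpha_m^+=0$. Put $\gamma_m=\alpha_m^--\alpha_m^+$. Then $\theta_n\gamma_m=0$ for $m-q<n<m+p$, and row $m$ of the equation for $G$ gives $\theta_{m+p}\gamma_m=1$. So $\gamma_m$ is polynomial in $\lb$, and
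$$
G_{nm}=\theta_n\Pi\gamma_m\quad\text{or}\quad G_{nm}=\theta_n\Pi\gamma_m-\theta_n\gamma_m .
$$
This gives one inclusion. The matrix $(\theta_{p+i}\gamma_j)_{0\le i,j<p+q}$ is unitriangular. So the polynomial matrices with rows $\theta_{p+i}$ and with columns $\gamma_j$ have polynomial inverses, which gives the other inclusion. \qed

\medskip
Fix $s>0$ and $0<R\le\infty$. Let $\BF_R$ be the set of $f=\sum f_k\lb^{-k}\in\BF$ with
$$
\limsup_{k\to\infty}\bigl(|f_k|/\Gamma(1+k/s)\bigr)^{s/k}\le1/R .
$$
An {\em extension} of $f$ is a smooth function near $\infty$ whose asymptotic expansion is $f$. A function is {\em $R$-flat} if it is $O(e^{-\rho|\lb|^s})$ for every $\rho<R$. Let $\chi$ be a smooth increasing step from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$.

For a smooth, rapidly decreasing $h$ on $\BC$, the solution of $\db F=h$ that vanishes at $\infty$ is
\begin{equation}\label{cauchy}
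\db^{-1}h=\frac1\pi\int_\BC\frac{h(\mu)}{\lb-\mu}\,d^2\mu\ \sim\ \sum_{k\ge0}\lb^{-k-1}\,\frac1\pi\int_\BC\mu^kh(\mu)\,d^2\mu .
\end{equation}

\begin{lemma}
A series $f$ lies in $\BF_R$ if and only if it has an extension $F$ with $\db F$ $R$-flat. Hence $\BF_R$ is a field containing $\BC(\lb)$, and $R_s(L)\ge R$ if and only if the entries of $\Pi$ lie in $\BF_R$.
\end{lemma}

\pf{Proof} We may assume that $f$ has no polynomial part. Given $F$, cut it off to a smooth function on $\BC$. Then \eqref{cauchy} gives $|f_{k+1}|\le C_\rho\,\Gamma((k+2)/s)\rho^{-k/s}$ for all $\rho<R$, so $f\in\BF_R$.

Conversely, let $f\in\BF_R$ and put
$$
\rho_k=\min\Bigl(R,\ \sqrt k,\ \frac{k}{es|f_k|^{s/k}}\Bigr),\qquad r_k=\Bigl(\frac k{s\rho_k}\Bigr)^{1/s}.
$$
By Stirling's formula $\rho_k\to R$. Also $r_k\to\infty$ and $|f_k|\le e^{-k/s}r_k^k$. The sum $F=\sum_{k\ge1}f_k\lb^{-k}\chi(|\lb|-r_k)$ is locally finite. Its terms with $k\ge N$ add up to at most $|\lb|^{-N}\sum_ke^{-k/s}r_k^N$, so $F$ is an extension of $f$. Only the $k$ with $r_k\le|\lb|\le r_k+1$ contribute to $\db F$, each by $O(e^{-k/s})$. For any $\rho<R$ and large $|\lb|$, these $k$ satisfy $k/s=\rho_kr_k^s\ge\rho(|\lb|-1)^s$. So $\db F$ is $R$-flat.

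Sums, products and quotients of such extensions are again such extensions. The last claim follows from Proposition 2.1. \qed

\medskip
Let $g$ be a block diagonal power series in $1/\lb$, with $g(\infty)$ invertible and lower triangular, and with the first block of $g(\infty)$ unipotent. Then $\psi_mg$ is again a dressing, with matrix $Yg$. In particular there is a {\em normalized} dressing, for which both diagonal blocks of $Y$ are the identity. The two groups of columns of this $Y$ are normalized bases of the image and the kernel of $\Pi$. So {\em its entries lie in the field generated by the entries of $\Pi$}.

Call a dressing {\em admissible for $s$} if, with $R=R_s(L)$, the matrix $Y$ has an extension $\check Y$ such that $V=\check Y^{-1}\db\check Y$ is $R$-flat and the diagonal blocks of $V$ are $2R$-flat. By \eqref{Yn}, every $Y_n$ then has such an extension. The condition on the diagonal blocks is what will give the exact radius for the fractional flows.

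\begin{proposition}
There is a dressing that is admissible for all weights $s$ with $R_s(L)>0$.
\end{proposition}

\pf{Proof} By Lemma 2.2, whenever $R=R_s(L)>0$ the normalized dressing has an extension with $R$-flat $V$. This is enough if all nonzero $R_s(L)$ are infinite.

Otherwise let $s$ be a weight with $0<R_s(L)<\infty$. By Stirling's formula, $R_{s'}(L)$ is infinite for $s'<s$ and zero for $s'>s$. Admissibility for $s$ implies admissibility for $s'<s$, so it suffices to treat $s$. Let $V_d$ be the block diagonal part of $\chi(|\lb|-c)V$. For large $c$, the equation
$$
g=I-\db^{-1}(V_d\,g)
$$
is solved by contraction among bounded continuous block diagonal matrices. Then $\db g=-V_dg$, so $g$ is smooth. By \eqref{cauchy} it is an extension of a block diagonal series $I+O(1/\lb)$. So $\check Yg$ is an extension of the matrix of a dressing, and
$$
(\check Yg)^{-1}\db(\check Yg)=g^{-1}(V-V_d)g
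$$
is $R$-flat, with zero diagonal blocks near $\infty$. \qed

\medskip
By \eqref{fay}, a Toda-Darboux map multiplies $Y$ by a polynomial matrix on the left and by a block diagonal Laurent polynomial on the right. It therefore preserves $R_s(L)$ and admissibility, and Theorem 0.1 can be iterated on the same domain $\Omega_s$.

\section{Fredholm determinants and convergence}

Fix a site $n$. By Lemma 1.1, $W$ and $W_t$ are the graphs of maps $A$ and $A_t$ from $\HH_+$ to $\HH_-$ (with coefficients depending on $t$ in the second case). Define
$$
B_tg=(gE^{-1})_+E\quad(g\in\HH_-),\qquad T_t=I+B_tA .
$$
Thus $T_tf=((f+Af)E^{-1})_+E$ for $f\in\HH_+$. Since $(\hat\Psi_n)_+=e_n$, we have
\begin{equation}\label{eqf}
\Psi_n=f+Af,\qquad\text{where}\quad T_tf=e_nE .
\end{equation}
Modulo any given degree in $t$, the map $B_t$ has finite rank. So $\det T_t$ is a well defined formal series. The next proof follows \cite{SW}.

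\begin{proposition}
$\tau_n(t)=\tau_n(0)\det T_t$.
\end{proposition}

\pf{Proof} Let $t'=(x-[w^{-1}],y)$, so that $E(t')=E(t)E'$ with $E'=(1-z/w,1)$. Put $h=(T_tf)E^{-1}$. Then $(f+Af)E^{-1}=h+A_th$, and
$$
T_{t'}f=(h+B'A_th)E,\qquad B'g:=(gE'^{-1})_+E'=w^{-n}g_1(w)\,e_n .
$$
The map $B'$ has rank one, and $e_n+A_te_n=\hat\Psi_n$. Therefore
$$
\frac{\det T_{t'}}{\det T_t}=\det(I+B'A_t)=w^{-n}\hat\Psi^{(1)}_n(w)=\frac{\tau_n(t')}{\tau_n(t)} .
$$
For $t'=(x,y-[w^{-1}])$ we get instead $B'g=w^{n-1}g_2(w)e_{n-1}$. Now $e_{n-1}+A_te_{n-1}=\hat\Psi_{n-1}\tau_{n-1}/\tau_n$, and the ratio is again $\tau_n(t')/\tau_n(t)$. So $\det T_t/\tau_n$ is invariant under both shifts, and is therefore constant. \qed

\pf{Proof of Theorem 0.1 (ii)} Take the dressing of Proposition 2.3, and a weight $s$ with $R=R_s(L)>0$. We work in the coordinates at $n$, on a polydisc centred at $0$ whose closure is compact in $\Omega_s$. Choose $0<\sigma_\alpha<\rho_\alpha$, for $\alpha=1,2$, with $\rho_1+\rho_2<R$ and with $|x_{ps}|<\sigma_1$, $|y_{qs}|<\sigma_2$ on the closed polydisc. Put
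$$
m_i(\rho)=\sup_{u\ge0}u^ie^{-\rho u^s},\qquad \varepsilon^2=\max_\alpha(\sigma_\alpha/\rho_\alpha)^{1/s}<1 .
$$
By scaling, $m_i(\rho_\alpha)\le\varepsilon^{2i}m_i(\sigma_\alpha)$. Greek superscripts label blocks, and constants $C$ do not depend on $i,j,k$.

\medskip\noindent\underline{Step 1}: {\sl the matrix of $A$.}
Let $Z=Y_n(\infty)^{-1}Y_n=I+O(1/\lb)$. Its rows generate $W$ over $\BC[\lb]$, so $f+Af=(fZ^{-1})_+Z$. With $F_i=(\lb^iZ^{-1})_+$, the matrix of $A$ is therefore given by
$$
F_iZ=\lb^iI+\sum_{j\ge0}A_{ij}\lb^{-j-1}.
$$
Take an extension $\check Z$ of $Z$ as in the definition of admissibility. Cut off $\check Z-I$ so that $\check Z$ is smooth and invertible on all of $\BC$, and put $V=\check Z^{-1}\db\check Z$. The function $F_i-\lb^i\check Z^{-1}$ vanishes at $\infty$, so
$$
F_i=\lb^i\check Z^{-1}+\db^{-1}(\mu^iV\check Z^{-1}).
$$
Since $V$ is $R$-flat, the last term is bounded on $\BC$ by $Cm_i(\rho_\alpha)$, for either $\alpha$. In particular
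\begin{equation}\label{Fi}
|F_i(\lb)|\le Cm_i(\rho_\alpha)e^{\rho_\alpha|\lb|^s}.
\end{equation}
Now apply \eqref{cauchy} to $F_i\check Z-\lb^iI$, whose $\db$-derivative is $F_i\check ZV$:
$$
\pi A_{ij}=\int\lb^{i+j}V\,d^2\lb+\int\lb^j\,\db^{-1}(\mu^iV\check Z^{-1})\,\check ZV\,d^2\lb .
$$
The second integral is at most $Cm_i(\rho_\alpha)m_j(\rho_\beta)$ for all $\alpha,\beta$. In the first we use $|\lb|^{i+j}\le m_i(\rho_\alpha)m_j(\rho_\beta)e^{(\rho_\alpha+\rho_\beta)|\lb|^s}$. Here $\rho_\alpha+\rho_\beta$ is less than $R$ for $\alpha\ne\beta$, and less than $2R$ for $\alpha=\beta$. So admissibility gives
\begin{equation}\label{Aest}
|A_{ij}^{\alpha\beta}|\le Cm_i(\rho_\alpha)m_j(\rho_\beta).
\end{equation}

\medskip\noindent\underline{Step 2}: {\sl the matrix of $B_t$.}
In coordinates, $E$ is a block diagonal matrix $E(\lb)$. For a constant row $c$ we have $B_t(c\lb^{-j-1})=c\sum_kB_{jk}\lb^k$, where
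$$
\sum_{j,k\ge0}B_{jk}\mu^j\lb^k=\frac{E(\mu)^{-1}E(\lb)-I}{\mu-\lb}.
$$
First set the times of weight greater than $s$ to zero. Then $E^{\pm1}$ is entire in $\lb$, and it is diagonalized by $J$. So its $\alpha$th block is $O(e^{\sigma'_\alpha|\lb|^s})$, for some $\sigma'_\alpha<\sigma_\alpha$, uniformly on the polydisc. The $\alpha$th block of the entire kernel above is then $O(e^{\sigma_\alpha(|\lb|^s+|\mu|^s)})$. Cauchy's inequalities give
\begin{equation}\label{Best}
|B^{\alpha\alpha}_{jk}|\le\frac C{m_j(\sigma_\alpha)m_k(\sigma_\alpha)},\qquad
|(e_nE)_k|\le\frac C{m_k(\sigma_1)} ,
\end{equation}
where $(e_nE)_k$ is the coefficient of $\lb^k$.

Derivatives in the higher times only bring in polynomial factors in $\lb,\mu$. So \eqref{Best} remains true, locally uniformly in the higher times, when $B_{jk}$ and $e_nE$ are replaced by their Taylor polynomials of a fixed degree $N$ in those times. We make this replacement. It does not affect the coefficients of degree at most $N$ in the higher times, and $N$ is arbitrary.

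\medskip\noindent\underline{Step 3}: {\sl convergence.}
On the coefficients of $f=\sum f_i\lb^i$, the map $T_t$ acts as right multiplication by $I+K$, where $K_{ik}=\sum_jA_{ij}B_{jk}$. By \eqref{Aest} and \eqref{Best},
$$
|K^{\alpha\beta}_{ik}|\le C\varepsilon^{2k}\,m_i(\rho_\alpha)/m_k(\rho_\beta).
$$
Pass to the coordinates $f_i^\alpha\,m_i(\rho_\alpha)\varepsilon^{-i}$. The entries of $K$ become $O(\varepsilon^{i+k})$, and those of $e_nE$ become $O(\varepsilon^k)$. So $K$ is a holomorphic family of trace class operators on $\ell^2$, and $e_nE$ is a holomorphic vector in $\ell^2$.

Both $\det(I+K)$ and $\det(I+K)\,(I+K)^{-1}$ are entire functions of a trace class operator $K$; see \cite{Si}. The Taylor series of $\det(I+K)$ at $t=0$ is the formal determinant, because both are limits of the same principal minors. By Proposition 3.1, $\tau_n$ is holomorphic. By \eqref{eqf}, the $\tau_nf_i$ are holomorphic as well, and locally uniformly in $t$
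$$
|\tau_nf_i^\alpha|\le C\varepsilon^i/m_i(\rho_\alpha).
$$
With \eqref{Fi}, this shows that $\tau_n\sum_if_iF_i(\lb)$ converges locally uniformly in $(t,\lb)$, for all $\lb\in\BC$. Finally $\Psi_n=\sum_if_iF_iZ$, so \eqref{Yn} and \eqref{phi} give
$$
\tilde\tau_n=\Bigl(\tau_n\sum_if_iF_i(\lb)\Bigr)Y_n(\infty)^{-1}M_n(\lb)v .
$$
Hence $\tilde\tau_n$ converges on $\Omega_s\times\BC$. The entries of $L(t)$ are polynomials in the coefficients of the $\hat\Psi_m^{(1)}$, which are derivatives of $\tau_m$ divided by $\tau_m$. So they are meromorphic, and the same holds for $\tilde L(t)$. \qed

\section{The exact radius of convergence}

This section proves Theorem 0.2. Let $u=x_k$ or $u=y_k$, set the other times to zero, and write $'=\pl/\pl u$. Let $Y(u)$ be the matrix formed from the $\hat\Psi_m(u)$ in the way that $Y$ was formed from the $\psi_m$. We have $E=e^{u\Xi}$, where $\Xi$ is multiplication by $(z^k,0)$ or by $(0,z^k)$. It is a polynomial matrix in $\lb$ of degree at most $k$. By \eqref{lin} and the recurrence $L(u)\Psi=\lb\Psi$,
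$$
Y'=MY-Y\Xi,\qquad\text{with $M=M(u,\lb)$ polynomial in $\lb$.}
$$

By hypothesis, the coefficients of $\tau_m\hat\Psi_m$ are holomorphic for $|u|<\rho_0$. The series $(\log\det Y)'=\operatorname{tr}(M-\Xi)$ is both polynomial in $\lb$ and $O(1)$, so it does not depend on $\lb$. Comparing leading coefficients, $\det Y(u)$ is $\tau_0/\tau_{-q}$ times a series independent of $u$.

Choose $\rho<\rho_0$ such that $\tau_{-q},\dots,\tau_{p-1}$ have no zero on $|u|=\rho$, and let $\Delta$ be the disc $|u|\le\rho$. By the above, there is a monic polynomial $\omega(u)$, with zeros inside $\Delta$ and $\omega(0)\ne0$, such that all coefficients of $\omega Y$ and $\omega Y^{-1}$ are holomorphic on $\Delta$. We first remove the poles by a gauge transformation that is rational in $\lb$.

\begin{lemma}
There is a factorization $Y(u)=\GG H$ with the following properties. The matrix $\GG$ is a Laurent polynomial in $\lb$, regular at $u=0$. The series $H=I+O(\lb^{-3})$ has coefficients holomorphic on $\Delta$, and
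\begin{equation}\label{H}
H'=[\Xi,H]+DH,
\end{equation}
where the series $D=O(\lb^{-3})$ converges for large $\lb$, uniformly near $\Delta$.
\end{lemma}

\pf{Proof} Put $\nabla X=X'-MX+X\Xi$, so that $\nabla(YX)=Y(\pl_u-\operatorname{ad}\Xi)X$. Let $d=\deg\omega^2$, and let $Y^{[N]}$ be the truncation of $Y(u)$ after the term in $\lb^{-N}$. Set
$$
\GG=\frac1{d!}\nabla^d\bigl(\omega^2Y^{[N]}\bigr),\qquad\text{so that}\qquad
Y^{-1}\GG=\frac1{d!}(\pl_u-\operatorname{ad}\Xi)^d\bigl(\omega^2Y^{-1}Y^{[N]}\bigr).
$$
The series $\omega^2Y^{-1}Y^{[N]}=\omega^2I+O(\lb^{-N-1})$ has holomorphic coefficients, and $\pl_u^d\omega^2=d!$. For $N=kd+k+2$ it follows that $Y^{-1}\GG=I+O(\lb^{-k-3})$, with holomorphic coefficients. The same is true of its inverse $H$.

So $D=(H'-[\Xi,H])H^{-1}=O(\lb^{-3})$ has holomorphic coefficients. On the other hand $D=-\GG^{-1}\nabla\GG$, which is rational in $\lb$. Near the circle $|u|=\rho$, the coefficients of $\GG$ and $\nabla\GG$ have no poles, and $\GG$ is a polynomial in $1/\lb$ with invertible constant term. There the coefficient of $\lb^{-j}$ in $D$ is at most $C^j$. By the maximum principle, this bound holds inside the circle too. \qed

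\pf{Proof of Theorem 0.2} At $u=0$ we have $\Pi=\GG HPH^{-1}\GG^{-1}$. By Lemma 2.2 it suffices to find an extension of $H(0)PH(0)^{-1}$ whose $\db$-derivative is $\rho$-flat. Then $R_s(L)\ge\rho$, and we can let $\rho\to\rho_0$.

\medskip\noindent\underline{Step 1}: {\sl an exact solution of \eqref{H}.}
For large $\lb$, with local branches of the roots, we have $|J|=O(|\lb|)$ and $|J^{-1}|=O(1)$. The matrix $\kappa=J^{-1}\Xi J$ is diagonal, and $D_1=J^{-1}DJ=O(\lb^{-2})$. Put $\kappa_{ij}=\kappa_i-\kappa_j$, where the $\kappa_i$ are the diagonal entries of $\kappa$. Each $\kappa_{ij}$ is a constant times a branch of $\lb^s$, and
$$
|\kappa_{ij}|=|\lb|^s\quad\text{if $i$ and $j$ lie in different blocks.}
$$
Let $u_{ij}=\rho\,\bar\kappa_{ij}/|\kappa_{ij}|$, or $u_{ij}=0$ if $\kappa_{ij}=0$. This point maximizes $\operatorname{Re}(\kappa_{ij}u)$ on $\Delta$. Consider the problem
\begin{equation}\label{bvp}
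X'=[\kappa,X]+D_1X,\qquad X_{ij}(u_{ij})=c_{ij},
\end{equation}
which is equivalent to
$$
X_{ij}(u)=c_{ij}e^{\kappa_{ij}(u-u_{ij})}+\int_{u_{ij}}^ue^{\kappa_{ij}(u-u')}(D_1X)_{ij}(u')\,du' .
$$
Along straight segments, all the exponentials have modulus at most $1$. By contraction, for large $\lb$ the problem has a unique solution, bounded on $\Delta$ by $C|c|$.

Let $X$ be the solution with $c=I$. Then $X=I+O(\lb^{-2})$. It is smooth in $\lb$, since the boundary conditions are a nonsingular linear system for $X(0)$ with smooth coefficients. Put
$$
\check\Pi=JX(0)PX(0)^{-1}J^{-1}.
$$
By uniqueness, permuting the roots within the blocks does not change $\check\Pi$. So it is single-valued near $\infty$.

\medskip\noindent\underline{Step 2}: {\sl flatness.}
The differential equation in \eqref{bvp} is holomorphic in $\lb$, so $\db X$ also solves it. The boundary values of $\db X$ are
$$
-X_{ij}'(u_{ij})\,\db u_{ij}=-(D_1X)_{ij}(u_{ij})\,\db u_{ij},
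$$
which are bounded. Hence $S=X^{-1}\db X$ is bounded on $\Delta$. It satisfies $S'=[\kappa,S]$, so
$$
S_{ij}(0)=S_{ij}(u_{ij})e^{-\rho|\kappa_{ij}|}.
$$
Therefore $[S(0),P]=O(e^{-\rho|\lb|^s})$, and $\db\check\Pi=JX(0)[S(0),P]X(0)^{-1}J^{-1}$ is $\rho$-flat.

\medskip\noindent\underline{Step 3}: {\sl asymptotics.}
Let $H^{[N]}$ be a truncation of $H$. It satisfies \eqref{H} up to $O(\lb^{k-N})$, uniformly on $\Delta$. So $T=J^{-1}(H^{[N]})^{-1}JX=I+O(\lb^{-2})$ satisfies
$$
T'=[\kappa,T]+O(\lb^{k+1-N}).
$$
Integrating from $u_{ij}$ to $0$, for $i,j$ in different blocks, gives $[T(0),P]=O(\lb^{k+1-N})$. Thus
$$
\check\Pi=H^{[N]}(0)\,P\,H^{[N]}(0)^{-1}+O(\lb^{k+2-N})
$$
for every $N$, and $\check\Pi$ is the required extension. \qed

\section{Termwise convergence and growth of the entries}

\pf{Proof of Theorem 0.3} By Proposition 2.1, (a) holds exactly when the series $\Pi$ converges for $|\lb|>r$. If (b) holds, then by \eqref{J} the series $Y$ converges and is invertible there. So $\Pi$ converges there, which gives (a).

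Conversely, assume (a). The image and kernel of $\Pi$ are holomorphic vector bundles on $|\lb|>r$. The matrix $Y$ of the normalized dressing has entries in the field generated by those of $\Pi$, so it converges near $\infty$. Its two groups of columns are frames of these bundles there, and we use them to extend the bundles over $\infty$.

Holomorphic vector bundles on the noncompact Riemann surface $\{|\lb|>r\}\cup\{\infty\}$ are trivial \cite[\S30]{F}. Global frames have the form $Yg$ near $\infty$, where $g$ is block diagonal and holomorphic at $\infty$, and we may arrange that $g(\infty)=I$. So $Yg$ is the matrix of a dressing, and it is holomorphic and invertible for $|\lb|>r$. Rename it $Y$. Then $\psi_m=\theta_mY$ and \eqref{J} give (b).

This dressing is admissible for every $s$, with $R_s(L)=\infty$ and $V=0$. By section 3, $\tau_n$ and $\tau_n\Psi_nY^{-1}$ are entire in $\lb$ and in any finite set of times. In the identity
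$$
\tau_n\hat\Psi_n=(\tau_n\Psi_nY^{-1})\,YE^{-1},
$$
the right side is therefore holomorphic in those times and in $|\lb|>r$. Comparing Taylor coefficients in $t$ shows that its Laurent expansion in $\lb$ is the left side. So the left side converges for $|\lb|>r$. \qed

\medskip
If all $p+q$ series converge at $t=0$ for a single $\lb$, then $Y$ converges and is invertible near $\infty$, so $r(L)<\infty$. Suppose also that $L$ is diagonally conjugate to a Hermitian matrix $L'$. For finitely supported $f$, the sequence $\|L'^kf\|$ is log-convex by the Cauchy-Schwarz inequality. Hence $\|L'f\|\le r(L)\|f\|$, and $L'$ is bounded. This proves the claim about unbounded Jacobi matrices made at the beginning.

\pf{Proof of Corollary 0.4} Diagonal conjugation does not change $R_s$. Suppose that $|L'_{nm}|\le C+c|n|^{1/s}$, and put $l=\max(p,q)$. The entry $(L'^k)_{nm}$ is a sum over at most $(p+q+1)^k$ paths, which stay within distance $lk$ of $n$. So
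$$
|(L'^k)_{nm}|\le(p+q+1)^k\bigl(C+c(|n|+lk)^{1/s}\bigr)^k,
\qquad \frac1{R_s(L)}\le esl\,\bigl((p+q+1)c\bigr)^s .
$$
If $L'_{nm}=o(|n|^{1/s})$, then $c$ can be taken arbitrarily small. Theorem 0.1 now gives the first two claims.

For the last one, take $L'=\operatorname{diag}\bigl((1+|n|)^{1/s}\bigr)(\Lb^p+\Lb^{-q})$, which is diagonally conjugate to a matrix of the form (0.1). Its entries are nonnegative. For $k=j(p+q)$, the path with $qj$ steps up followed by $pj$ steps down gives
$$
(L'^k)_{00}\ge\bigl((qj)!\,(pj)!\bigr)^{1/s}\ge(2^{-k}k!)^{1/s}.
$$
Hence $R_s(L)\le2/s$. By Theorem 0.2, no $\tau$-vector for this matrix is entire, together with its derivatives, in a time of weight $s$. \qed

\end{document}
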